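\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\bE{\mathbf E}
\def\bA{\mathbf A}
\def\br{\mathbf r}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\sd{\,\Delta\,}
\def\tr{\operatorname{tr}}
\def\Dist{\operatorname{Dist}}

\begin{document}

\title[Near equality, uniformly in the dimension]
{Near equality in the Riesz-Sobolev and Rogers-Brascamp-Lieb-Luttinger inequalities, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three subsets of $\R^d$ that realize equality in the Riesz-Sobolev inequality up to a factor $1-\delta$ are shown to lie within relative distance $C\delta^{1/2}$ of homothetic ellipsoids, with $C$ independent of $d$, provided that their radii form an acute triangle. For all other radii, even qualitative stability fails as $d\to\infty$. We prove the corresponding dichotomy for every irreducible Rogers-Brascamp-Lieb-Luttinger functional. The criterion is a condition on the John ellipsoid of a polytope, and it is satisfied by all Gowers norms.
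\end{abstract}
\maketitle

\section{Introduction}

Let $E\subset\R^d$ have Lebesgue measure $0<|E|<\infty$. Write $E^\bullet$ for the ball centered at $0$ with the same measure, and call its radius the \emph{radius} of $E$. For a triple $\bE=(E_1,E_2,E_3)$ with radii $\br=(r_1,r_2,r_3)$, set
\[
\T(\bE)=\iint\one_{E_1}(x)\one_{E_2}(y)\one_{E_3}(-x-y)\,dx\,dy,
\qquad \delta(\bE)=1-\frac{\T(\bE)}{\T(\bE^\bullet)}.
\]
The Riesz-Sobolev inequality says that $\delta(\bE)\ge0$. The distance from $\bE$ to the natural extremizers is
\begin{equation}\label{dist}
\Dist(\bE)=\inf\,\max_j\frac{|E_j\sd(r_j\mathcal E+v_j)|}{|E_j|}.
\end{equation}
Here $\mathcal E$ ranges over centered ellipsoids with the volume of the unit ball, and $v_1+v_2+v_3=0$.

Suppose that the $r_j$ are the sides of a nondegenerate triangle. Burchard \cite{Bu} proved that $\delta(\bE)=0$ only for such triples of ellipsoids. Christ \cite{C1} proved, by compactness and induction on $d$, that $\Dist(\bE)$ is small whenever $\delta(\bE)$ is small. He then obtained the optimal exponent \cite{C2}:
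\begin{equation}\label{christ}
\Dist(\bE)\le C_{d,\mathcal R}\,\delta(\bE)^{1/2}
\end{equation}
for $d\ge1$ and $\br$ in any compact set $\mathcal R$ of nondegenerate triangles. See also Frank and Lieb \cite{FL}. These results do not control the dependence on $d$.

We determine when that dependence is absent. Call $\br$ \emph{$\tau$--acute} if
\[
r_i^2+r_j^2\ge r_k^2+\tau\max(r_1,r_2,r_3)^2
\]
for each permutation $(i,j,k)$ of $(1,2,3)$, and \emph{acute} if this holds for some $\tau>0$.

\begin{theorem}\label{thm:RS}
For each $\tau>0$ there is $C<\infty$ such that, in every dimension $d\ge1$, every triple $\bE$ with $\tau$--acute radii satisfies
\[
\Dist(\bE)\le C\,\delta(\bE)^{1/2}.
\]
If $\br$ is not acute, then there are triples $\bE^{(d)}$ in $\R^d$ with radii $\br$ such that $\delta(\bE^{(d)})\to0$, while $\Dist(\bE^{(d)})\ge\frac1{10}$ for all large $d$.
\end{theorem}

In particular, one absolute constant serves for any three sets of equal measure, in any dimension.

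Acuteness is an instance of a general condition. Let $m\ge2$ and let $\ell_1,\dots,\ell_N$ span $\R^m$. Define
\[
\T(\bE)=\int_{\R^{d\times m}}\prod_{j=1}^N\one_{E_j}(X\ell_j)\,dX,
\]
where $X$ runs over $d\times m$ matrices. The inequality of Rogers \cite{Ro} and Brascamp, Lieb and Luttinger \cite{BLL} states that $\T(\bE)\le\T(\bE^\bullet)$. Define $\delta(\bE)$ as before, and define $\Dist(\bE)$ by \eqref{dist} with $v_j=Z\ell_j$, $Z\in\R^{d\times m}$. For fixed $d$, under nondegeneracy hypotheses, the analogue of \eqref{christ} is due to Christ and O'Neill \cite{CO}.

We call $(\ell_j)$ \emph{irreducible} if no two of these vectors are proportional, and they cannot be divided into two nonempty families whose spans meet only in $0$. We call the radii $\br$ \emph{tight} if, for some invertible matrix $R$, the vectors $e_j=R\ell_j/r_j$ have length one and
\begin{equation}\label{john}
\sum_{j=1}^Nc_j\,e_j\otimes e_j=I\qquad\text{with all }c_j>0.
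\end{equation}
Geometrically, the ellipsoid of largest volume in the polytope $\{y\in\R^m:|\ell_j\cdot y|\le r_j\ \forall j\}$ touches each of the defining hyperplanes, and each contact point can be given positive weight in John's decomposition \cite{J}.

\begin{theorem}\label{thm:main}
Let $(\ell_j)$ be irreducible and let $\br\in(0,\infty)^N$.
\begin{enumerate}
\item If $\br$ is tight, there are $C,d_0<\infty$ such that $\Dist(\bE)\le C\delta(\bE)^{1/2}$ for every $d\ge d_0$ and every tuple $\bE$ in $\R^d$ with radii $\br$.
\item If $\br$ is not tight, there are tuples $\bE^{(d)}$ with radii $\br$ such that $\delta(\bE^{(d)})\to0$, while $\Dist(\bE^{(d)})\ge\frac1{10}$ for all large $d$.
\end{enumerate}
\end{theorem}

No genericity is assumed, so the theorem covers the Gowers norms
\[
\|\one_E\|_{U^k}^{2^k}=\int\prod_{\omega\in\{0,1\}^k}\one_E(x+\omega_1h_1+\dots+\omega_kh_k)\,dx\,dh.
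\]
Their near-extremizing sets in a fixed dimension are the subject of \cite{C3}.

\begin{corollary}\label{cor}
For each $k\ge2$ there are $C_k,d_k<\infty$ with the following property. Let $d\ge d_k$ and $\delta>0$, and suppose that $E\subset\R^d$ satisfies
\[
\|\one_E\|_{U^k}\ge(1-\delta)\|\one_{E^\bullet}\|_{U^k}
\quad\text{or}\quad
\|\widehat{\one_E}\|_{2k}\ge(1-\delta)\|\widehat{\one_{E^\bullet}}\|_{2k}.
\]
Then $|E\sd\mathcal E|\le C_k\delta^{1/2}|E|$ for some ellipsoid $\mathcal E$.
\end{corollary}

Theorem~\ref{thm:main} makes no assertion for $d<d_0$. In Theorem~\ref{thm:RS} those finitely many dimensions are supplied by \eqref{christ}. We do not determine how fast the best constant deteriorates when $\br$ is not tight.

Two ideas are taken from \cite{C2}: continuous symmetrization reduces matters to sets near balls, and the second variation is analyzed by spherical harmonics. The work of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} on the Sobolev inequality showed how such a reduction, combined with a splitting of the perturbation according to size, can give the right dependence on dimension. The Gaussian limit of rearrangement inequalities goes back to Brascamp and Lieb \cite{BL}, and its connection with John's theorem to Ball \cite{Ba}. Stability for the Brascamp-Lieb inequality itself is studied in \cite{A,AF}; it concerns $L^p$ norms, for which balls are not extremal.

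The main obstacle is the part of the perturbation that lies away from the sphere. In fixed dimension it is handled by the bound $\T(E_1,E_2,E_3)\le|E_1||E_2|$, which here loses a factor exponential in $d$. Its replacement is Proposition~\ref{prop:small}: two or more sets of relative measure $\eps$, located anywhere outside a slightly smaller ball, interact by at most $C\eps^{1+\kappa}$, uniformly in $d$. The second variation is handled by log-concavity, which compares it with an explicit form built from \eqref{john}.

\section{Notations}

Until \S\ref{sec:final}, $(\ell_j)$ is irreducible and $\br$ is tight. Replacing $X$ by $XR$ and $E_j$ by $A_j=r_j^{-1}E_j$, we may assume that $\ell_j=e_j$ and that all radii are $1$. Positive constants $c,C$ depend only on the $e_j$, unless a subscript says otherwise. The dimension $d$ is always large.

Put $\rho_{ij}=e_i\cdot e_j$, and fix $\rho_*<1$ larger than all $|\rho_{ij}|$ with $i\ne j$. By \eqref{john},
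\[
\sum_jc_j=m,\qquad\sum_jc_j\rho_{ij}^2=1.
\]
By irreducibility, the graph with edges $\{i,j\}$, $\rho_{ij}\ne0$, is connected. Hence $c_j<1$ and $N\ge3$.

Let $B\subset\R^d$ be the unit ball, $\nu$ Lebesgue measure normalized by $\nu(B)=1$, and $\sigma$ the uniform probability measure on $S^{d-1}$. The natural radial scale is $1/d$, so we set
\[
s(x)=\tfrac d2(|x|^2-1),\qquad B_t=\{s\le t\},\qquad v(t)=\nu(B_t)=(1+2t/d)^{d/2}.
\]
With $u=x/|x|$ and $y=|x|^d-1$ we have $d\nu=v'(s)\,ds\,d\sigma(u)=dy\,d\sigma(u)$.

For $X\in\R^{d\times m}$ write $x_j=Xe_j$, $s_j=s(x_j)$ and $u_j=x_j/|x_j|$. Let $\mu$ be Lebesgue measure on $\R^{d\times m}$, normalized by $\mu(x_j\in B\ \forall j)=1$. We normalize $\T$ in the same way:
\[
\T(\bA)=\mu(x_j\in A_j\ \forall j),\qquad\delta(\bA)=1-\T(\bA).
\]

For a symmetric $m\times m$ matrix $S$ put $q_j(S)=\langle Se_j,e_j\rangle$. Let $\V$ be the span of the $e_j\otimes e_j$, with the Hilbert-Schmidt norm. Any three of the $q_j$ are linearly independent on $\V$, because a product of two linear forms can vanish at two of the vectors and not at the third. Decompose the Gram matrix as
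\[
\Gamma=X^TX=I+\tfrac2dS+\tfrac2{\sqrt d}Y,\qquad S\in\V,\quad Y\perp\V.
\]
Then $s_j=q_j(S)$ and $\tr Y=0$. For $M\ge0$,
\begin{equation}\label{trace}
\tr S=\sum_jc_js_j\le2mM-c|S|\qquad\text{if all }s_j\le M.
\end{equation}
Under $\mu$, the matrix $\Gamma$ has density proportional to $(\det\Gamma)^{(d-m-1)/2}$ on the positive definite cone. Given $\Gamma$, the matrix $X$ is uniformly distributed on an orbit of $O(d)$.

\section{Preparations}

\subsection{The limiting measure}

Let $w_d(S,Y)$ be the density of the image of $\mu$. Let $\mathfrak g_m$ and $\mathfrak g_1$ be the Gaussian probability measures on $\R^{d\times m}$ and $\R^d$ with independent centered entries of variance $1/d$.

\begin{lemma}\label{lem:density}
As $d\to\infty$, $w_d$ converges locally uniformly to a positive multiple of $e^{\tr S-|Y|^2}$, and
\begin{equation}\label{dom}
w_d(S,Y)\le Ce^{\tr S-c|Y|^2}\qquad\text{whenever }\tr\Gamma\le3m.
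\end{equation}
Moreover, $d\mu=\Theta e^{\tr S}d\mathfrak g_m$ with a constant $\Theta\le d^C$, and $d\mathfrak g_1\le e^{-s}d\nu$.
\end{lemma}

\begin{proof}
Taylor's formula gives $(\det\Gamma)^{(d-m-1)/2}\to e^{\tr S-|Y|^2}$. For positive $\Gamma$ with $\tr\Gamma\le3m$ we have
\[
\log\det\Gamma\le\tr(\Gamma-I)-c|\Gamma-I|^2,\qquad\tr S\ge-dm/2.
\]
This gives \eqref{dom} for the unnormalized density. By \eqref{trace} and dominated convergence, the normalizing constants have a positive finite limit.

The measure $e^{-\tr S}\mu$ is a multiple $\Theta$ of $\mathfrak g_m$. The event $\tr\Gamma\le2m$ has Gaussian probability at least $\frac12$. By \eqref{dom}, its measure under $e^{-\tr S}\mu$ is at most $d^C$. So $\Theta\le d^C$. Finally, $e^{-s}\nu$ is a multiple of $\mathfrak g_1$ and has mass at least $1$.
\end{proof}

For $t\in\R^N$ define
\[
\Psi_d(t)=\mu(s_j\le t_j\ \forall j),\qquad
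\Psi(t)=C_*\int_{\{S\in\V:\,q_j(S)\le t_j\,\forall j\}}e^{\tr S}\,dS,
\]
with $C_*$ chosen so that $\Psi(0)=1$. Put $h_{ij}=\partial_i\partial_j\Psi(0)$.

\begin{lemma}\label{lem:psi}
$\Psi_d\to\Psi$ in $C^2$ on bounded sets. The numbers $\partial_j\Psi(0)$ are positive, and \eqref{john} holds with these weights. Taking them henceforth as the $c_j$, the matrix $(c_ic_j-h_{ij})$ is positive semidefinite.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\partial_i\Psi_d$ and $\partial_i\partial_j\Psi_d$ ($i\ne j$) are integrals of $w_d$ over slices. On these slices one or two of the inequalities $q_l\le t_l$ are replaced by equalities. Each remaining $q_l$ is nonconstant on the affine space containing the slice. By Lemma~\ref{lem:density} and \eqref{trace}, these integrals are therefore continuous in $t$, and converge locally uniformly to the corresponding derivatives of $\Psi$.

Homogeneity of Lebesgue measure gives
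\[
\sum_j(1+2t_j/d)\,\partial_j\Psi_d=m\Psi_d.
\]
Solving for $\partial_i\Psi_d$ and differentiating in $t_i$ gives the existence, continuity and convergence of $\partial_i^2\Psi_d$.

The matrix $e_j\otimes e_j-I\in\V$ has $q_j=0$, and $q_l<0$ for $l\ne j$. Hence $\partial_j\Psi(0)>0$. For $S\in\V$ we have $\Psi(t+q(S))=e^{\tr S}\Psi(t)$. Differentiating gives $\sum_j\partial_j\Psi(0)q_j(S)=\tr S$, which is \eqref{john} because $I\in\V$. The last assertion holds because $\Psi$ is log-concave, by Pr\'ekopa's theorem.
\end{proof}

In particular,
\[
\gamma_j:=c_j-h_{jj}\ge c_j(1-c_j)>0.
\]
For integers $n\ge0$ and $\xi\in\R^N$ define
\[
Q_n(\xi)=\sum_jc_j\xi_j^2-\sum_{i,j}h_{ij}\rho_{ij}^n\xi_i\xi_j.
\]

\begin{lemma}\label{lem:Q}
We have
\[
Q_1(\xi)\ge c\min_{p\in\R^m}\sum_j(\xi_j-p\cdot e_j)^2,\qquad
Q_2(\xi)\ge c\min_{p\in\R}\sum_j(\xi_j-p)^2,
\]
and $Q_n(\xi)\ge c|\xi|^2$ uniformly for $n\ge3$.
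\end{lemma}

\begin{proof}
The matrix $(\rho_{ij}^n)$ is positive semidefinite. By Lemma~\ref{lem:psi} and Schur's product theorem, replacing $h_{ij}$ by $c_ic_j$ does not increase $Q_n$. For $n=1$ the resulting form equals $\min_p\sum_jc_j(\xi_j-p\cdot e_j)^2$, by \eqref{john}. For $n\ge2$ it equals
\[
\tfrac12\sum_{i\ne j}c_ic_j\rho_{ij}^2\big(\xi_i^2+\xi_j^2-2\rho_{ij}^{n-2}\xi_i\xi_j\big).
\]
The claims follow from connectedness and $|\rho_{ij}|<\rho_*$.
\end{proof}

\subsection{Marginal densities}

Let $K_j^t$ be the density, relative to $\nu$, of the image under $x_j$ of $\mu$ restricted to $\{x_l\in B_t\ \forall l\ne j\}$. It is radial, and we regard it as a function of $s$. Write $K_j=K_j^0$ and $k_j=K_j(0)$.

Similarly, let $\Phi_{ij}^t$ be the density, relative to $\nu\times\nu$, of the image under $(x_i,x_j)$ of $\mu$ restricted to $\{x_l\in B_t\ \forall l\ne i,j\}$. Both densities are defined everywhere, as constant multiples of volumes of fibers.

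\begin{lemma}\label{lem:K}
\begin{enumerate}
\item $K_j^t$ is nonincreasing, $k_j\le1$, and $K_j^t(-M)\le C_{t,M}$ for large $d$. Also $K_j'(s)\to-\gamma_j$ as $d\to\infty$ and $s\to0$.
\item $\lim_{M\to\infty}\lim_{d\to\infty}K_j^{-1}(-M)=\infty$.
\item There is $C_0\ge1$ such that, if $|t|\le\eta\le1$ and $\tilde x,\tilde x'$ lie within $4\eta/d$ of $x,x'$ respectively, then
\[
\Phi_{ij}^{-C_0\eta}(\tilde x,\tilde x')\le\Phi_{ij}^t(x,x')\le\Phi_{ij}^{C_0\eta}(\tilde x,\tilde x').
\]
\end{enumerate}
\end{lemma}

In (2) the superscript is the value $t=-1$. Note that two points on the same ray with $|s|\le\eta$ are within $4\eta/d$ of one another.

\begin{proof}
A marginal of a symmetric convex set is even and log-concave, so $K_j^t$ is nonincreasing. Since $\int_BK_j\,d\nu=1$, we get $k_j\le1$. The rest of (1) follows from Lemma~\ref{lem:psi}, because $v'(s)K_j^t(s)$ is $\partial_j\Psi_d$ evaluated at $t_j=s$, $t_l=t$ for $l\ne j$.

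By the same formula, the inner limit in (2) is a fixed multiple of
\[
e^M\int_{\{q_j=-M,\ q_l\le-1\ \forall l\ne j\}}e^{\tr S}.
\]
Choose a bounded set $U$ of positive measure in the slice $\{q_j=0,\ q_l\le-1\ \forall l\neq j\}$. Choose $i\ne j$ with $\rho_{ij}\ne0$, and put $p=e_i-\rho_{ij}e_j$. Let $S_\theta$ be the orthogonal projection onto $\V$ of
\[
-e_j\otimes e_j+\theta(e_j\otimes p+p\otimes e_j).
\]
Then $q_j(S_\theta)=\tr S_\theta=-1$, and
\[
q_l(S_\theta)=-\rho_{lj}^2+2\theta\rho_{lj}\,e_l\cdot p\le0
\]
for all $l$ when $|\theta|\le c$. Moreover $q_i(S_\theta)$ is a nonconstant affine function of $\theta$. So the domain of integration contains at least $cM$ disjoint translates $U+MS_\theta$. Each contributes the same positive amount, independent of $M$. This proves (2).

For (3), let $p,p'$ be the basis dual to $e_i,e_j$ in their span. Translation of $X$ by $(\tilde x-x)\otimes p+(\tilde x'-x')\otimes p'$ maps one fiber onto the other. It moves each $x_l$ by at most $C\eta/d$.
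\end{proof}

\subsection{Spherical harmonics}

Let $\Pi_n$ be the projection of $L^2(\sigma)$ onto harmonics of degree $n$. Averaging over $\{u':u\cdot u'=\rho\}$ multiplies these harmonics by
\[
\lambda_n(\rho)=\mathbb E\big(\rho+\sqrt{-1}\,(1-\rho^2)^{1/2}\zeta\big)^n,
\]
where $\zeta$ is a coordinate of a uniform point of $S^{d-2}$. This is Laplace's formula for Gegenbauer polynomials. The quantity in parentheses has modulus at most $\min(1,|\rho|+|\zeta|)$. Concentration of $\zeta$ therefore gives $|\lambda_n(\rho)|\le\rho_*^n+e^{-cd}$ for all $n$, when $\rho$ is near $\rho_{ij}$, $i\ne j$. Consequently
\begin{equation}\label{gegen}
\sup_n|\lambda_n(\rho)-\rho_{ij}^n|\to0\qquad\text{as }d\to\infty,\ \rho\to\rho_{ij}.
\end{equation}

Beckner \cite{Be} proved that $\sum_nt^n\Pi_n$ is a contraction from $L^p(\sigma)$ to $L^q(\sigma)$ when $1<p\le q<\infty$ and $t^2\le(p-1)/(q-1)$. We need two consequences.

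First, let $(u,u')$ be uniform among pairs of unit vectors with inner product $\rho$, where $\rho$ is near $\rho_{ij}$. Expand in harmonics, apply Cauchy-Schwarz, and take $t^2=\rho_*$, $q=2$. This gives
\begin{equation}\label{pair}
\mathbb P(u\in U,\ u'\in U')\le\big(\sigma(U)\sigma(U')\big)^{p_*}+e^{-cd},
\qquad p_*=\frac1{1+\rho_*}>\frac12.
\end{equation}
Second, any polynomial $V$ of degree at most two satisfies
\begin{equation}\label{poly}
\|V\|_q\le q\|V\|_2\quad(q\ge2),\qquad\|V\|_2\le C\|V\|_1.
\end{equation}
The second inequality follows from the first by H\"older's inequality.

\begin{lemma}\label{lem:ell}
Let $V(u)=p\cdot u+\langle Pu,u\rangle$, where $p\in\R^d$ and $P$ is symmetric with trace zero. Suppose that $\|V\|_2\le z\le c$. Then the ellipsoid $e^{P/d}B+p/d$ has the volume of $B$ and contains $0$. Its radial function $\varrho$ satisfies
\[
\|\varrho^d-1-V\|_1\le Cz^2.
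\]
\end{lemma}

\begin{proof}
Put $w=p/d$ and $\Lambda=P/d$. Since $\|V\|_2^2=|p|^2/d+2|P|^2/(d(d+2))$, we have $|w|\le z/\sqrt d$ and $|\Lambda|\le z$. The vector $w'=(e^{-2\Lambda}-I)w$ has length at most $Cz^2/\sqrt d$. The radial function is the positive root of
\[
\langle e^{-2\Lambda}u,u\rangle\varrho^2-2\big((w+w')\cdot u\big)\varrho+(w+w')\cdot w=1.
\]
The three coefficients are uniformly within $Cz$ of $1,0,0$. Taylor expansion gives $d\log\varrho=V+W$, where
\[
|W|\le C\big(d|\Lambda u|^2+d(w\cdot u)^2+d|w'\cdot u|+z^2\big).
\]
Each term on the right is the modulus of a polynomial of degree at most two with $L^1$ norm $O(z^2)$. By \eqref{poly}, $\|W\|_q\le Cqz^2$ and $\|V+W\|_q\le Cqz$. Hence
\[
\|e^{V+W}-1-V\|_1\le\|W\|_1+\sum_{q\ge2}\frac{(Cqz)^q}{q!}\le Cz^2.\qedhere
\]
\end{proof}

\section{Symmetrizations}

The next lemma is the reduction of \cite{C2}. No constant in it depends on $d$.

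\begin{lemma}\label{lem:flow}
Let $\nu(A_j)=1$ for all $j$, and suppose that $\Dist(\bA)>2\alpha>0$. For each $\theta>0$ there is a tuple $\tilde\bA$ with the same measures such that
\[
\alpha\le\Dist(\tilde\bA)\le2\alpha,\qquad\delta(\tilde\bA)\le\delta(\bA)+\theta.
\]
\end{lemma}

\begin{proof}
Steiner symmetrization does not decrease $\T$, is a contraction in $L^1$, and fixes $B$. Finitely many suitable Steiner symmetrizations bring all of the $A_j$ arbitrarily close to $B$ \cite{BLL}. The function $\Dist$ is continuous in $L^1$. For fixed $d$, so is $\T$, because the Brascamp-Lieb inequality \cite{BL} gives $\T(\bA)\le C_d\prod_j\nu(A_j)^{c_j}$.

Consider one of these symmetrizations. Approximate the sets to which it is applied by finite unions of boxes with the same measures, with edges parallel or perpendicular to its direction. On each line in that direction, move every interval with velocity $-p/(1-t)$, where $p$ is its current center and $0\le t<1$. Merge intervals when they meet.

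This is the deformation of \cite{BLL}. It is continuous in $L^1$, preserves measures, does not decrease $\T$, and ends at the Steiner symmetrals. The last tuple is close to the symmetral of the tuple that was approximated.

We obtain a finite chain of tuples, with arbitrarily small steps, that begins at $\bA$ and ends near $(B,\dots,B)$. Along it $\T\ge\T(\bA)-\theta$. Some member of the chain has distance between $\alpha$ and $2\alpha$.
\end{proof}

\section{Interaction of small sets}

\begin{proposition}\label{prop:small}
There is $\kappa>0$ such that the following holds for every $M\ge1$ and $d\ge d(M)$. Let $J\subset\{1,\dots,N\}$ have at least two elements. For $j\in J$ let $U_j\subset\{s\ge-M\}$ satisfy $\nu(U_j)\le\eps\le1$. Then
\[
\mathcal I:=\mu\big(x_j\in U_j\ \forall j\in J,\quad x_l\in B_M\ \forall l\notin J\big)\le C_M\,\eps^{1+\kappa}.
\]
\end{proposition}

\begin{proof}
Put $c_J=\sum_{j\in J}c_j$. We first choose exponents $b_j\ge c_j$, $j\in J$, such that
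\[
\sum_{j\in J}b_j\,e_j\otimes e_j\le I,\qquad\beta:=\sum_{j\in J}b_j>1.
\]
If $c_J>1$, take $b_j=c_j$. If $c_J\le1$, the matrix $\sum_J(c_j/c_J)\,e_j\otimes e_j$ has trace one and rank at least two, so its norm is less than one. In that case take $b_j=\beta c_j/c_J>c_j$, with $\beta>1$ close to $1$.

The geometric Brascamp-Lieb inequality \cite{BL,Ba,Bar}, in Gaussian form, states that under this condition on the $b_j$,
\[
\int\prod_{j\in J}\varphi_j(x_j)^{b_j}\,d\mathfrak g_m\le\prod_{j\in J}\Big(\int\varphi_j\,d\mathfrak g_1\Big)^{b_j}
\qquad(\varphi_j\ge0).
\]
With Lemma~\ref{lem:density} and $\tr S=\sum_jc_js_j$, it gives
\begin{equation}\label{gauss}
\mathcal I\le C_M\,d^C\prod_{j\in J}\Big(\int_{U_j}e^{-(1-c_j/b_j)s}\,d\nu\Big)^{b_j}\le C_M\,d^C\eps^\beta.
\end{equation}
For a suitable $C_1$, this is at most $C_M\eps^{(1+\beta)/2}$ when $\eps\le d^{-C_1}$. So assume that $\eps\ge d^{-C_1}$.

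\emph{Case 1: $c_J>1$.} Define $t\le0$ by $v(t)=\eps$. Our assumption gives $t\le\log\eps+1$ for large $d$. By the Rogers-Brascamp-Lieb-Luttinger inequality,
\[
\mathcal I\le\mu(s_j\le t\ \forall j\in J,\ s_l\le M\ \forall l\notin J).
\]
Fix $\theta>0$ with $(1-\theta)c_J>1$. On this region $e^{(1-\theta)\tr S}\le C_M\eps^{(1-\theta)c_J}$, and $e^{\theta\tr S}$ is integrable by \eqref{trace}. So \eqref{dom} gives $\mathcal I\le C_M\eps^{(1-\theta)c_J}$.

\emph{Case 2: $c_J\le1$.} Now $b_j>c_j$. By the first inequality of \eqref{gauss}, the part of any $U_j$ where $s>C_2\log d$ contributes at most $C_M\eps^\beta$, if $C_2$ is large. Discard these parts.

By \eqref{trace} and \eqref{dom}, the region $\{s_j\le C_2\log d\ \forall j\}$ has measure at most $d^C$. Its part where $|S|+|Y|>d^{1/4}$ has measure at most $d^Ce^{-cd^{1/4}}\le\eps^\beta$. On the rest, $\Gamma=I+O(d^{-1/4})$, so \eqref{pair} applies to each pair $(u_i,u_j)$.

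Let $a_j(s)$ be the $\sigma$-measure of the section of $U_j$ at level $s$. Given $(S,Y)$, the probability that $x_j\in U_j$ for all $j\in J$ is at most $\pi(S)+e^{-cd}$, where
\[
\pi(S)=\min\Big(\min_{j\in J}a_j(s_j),\ \min_{i\ne j\in J}\big(a_i(s_i)a_j(s_j)\big)^{p_*}\Big).
\]
The term $e^{-cd}$ contributes at most $d^Ce^{-cd}\le\eps^\beta$.

Divide $\V$ into unit cubes. Let $\mathcal Q$ be a cube with center $S^0$, and put $s_j^0=q_j(S^0)$ and $\eps_j=\eps e^{-s_j^0}$. On the support of $a_j$, $v'(s)$ is comparable to $e^s$. Since $\nu(U_j)\le\eps$ and any two of the $q_j$ are independent, Jensen's inequality gives
\[
\int_{\mathcal Q}\pi\le C\eps_j,\qquad\int_{\mathcal Q}\pi\le C(\eps_i\eps_j)^{p_*}\qquad(i\ne j\in J).
\]
Take a geometric mean of these bounds. Give weight $\theta=(\beta-1)/(2p_*-1)$ to one fixed pair. Give weight $b_j-\theta p_*$ to each single index in that pair, and weight $b_j$ to each other index. These weights sum to one, and they are nonnegative if $\beta$ was chosen close enough to $1$. The result is $\int_{\mathcal Q}\pi\le C\prod_J\eps_j^{b_j}$.

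By \eqref{dom}, the remaining contribution to $\mathcal I$ is at most
\[
C\eps^\beta\sum_{\mathcal Q}\exp\Big(\sum_{l\notin J}c_ls_l^0-\sum_{j\in J}(b_j-c_j)s_j^0\Big).
\]
The sum is over cubes with $s_j^0\ge-M-C$ for $j\in J$ and $s_l^0\le M+C$ for $l\notin J$. There the exponent is at most $C_M-c|S^0|$, so the sum is at most $C_M$.
\end{proof}

\section{Structure of near-extremizers close to balls}\label{sec:local}

\begin{proposition}\label{prop:local}
There are $\alpha_0,c>0$ and $d_0<\infty$ such that $\delta(\bA)\ge c\Dist(\bA)^2$ whenever $d\ge d_0$, $\nu(A_j)=1$ for all $j$, and $\Dist(\bA)\le\alpha_0$.
\end{proposition}

We may assume that $\Dist(\bA)>0$. The maps $A_j\mapsto L(A_j)+Ze_j$ with $\det L=1$ preserve $\T$ and $\Dist$. After applying one of them,
\begin{equation}\label{best}
\alpha:=\max_j\nu(A_j\sd B)\le2\Dist(\bA)\le2\alpha_0.
\end{equation}

Let $\eta>0$ be small. Constants $c,C$ are independent of $\eta$. The symbol $o(1)$ denotes a quantity that tends to zero as $\eta\to0$ and $d\to\infty$, uniformly in $\bA$. Set
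\[
A_j'=(A_j\cap B_\eta)\cup B_{-\eta},\qquad O_j=A_j\setminus B_\eta,\qquad H_j=B_{-\eta}\setminus A_j,
\]
\[
g_j=\one_{A_j'}-\one_B,\qquad\eps=\sum_j\big(\nu(O_j)+\nu(H_j)\big)\le N\alpha.
\]
On the ray with direction $u$, put
\[
F_j(u)=\int g_j\,dy,\qquad G_j(u)=\int|g_j|\,dy\le C\eta.
\]
Let $A_j^\sharp=\{y\le F_j(u)\}$, and let $D_j(u)$ be the $dy$-measure of $A_j'\sd A_j^\sharp$ on that ray. Then $|F_j|\le G_j$, $D_j\le2G_j$ and $G_j\le|F_j|+D_j$. Hence
\begin{equation}\label{adef}
a^2:=\sum_j\big(\|F_j\|_2^2+\|D_j\|_2^2\big)\le C\eta\alpha,\qquad\|G_j\|_2\le Ca.
\end{equation}
Because $\nu(A_j)=1$,
\begin{equation}\label{mean}
\int F_j\,d\sigma=\nu(H_j)-\nu(O_j).
\end{equation}

\begin{lemma}\label{lem:far}
If $\eta$ is sufficiently small, and then $\alpha_0$ and $1/d$ are sufficiently small in terms of $\eta$, then
\[
\T(\bA)\le\T(\bA')-\sum_jk_j\int F_j\,d\sigma-c\eta\eps+\eta a^2.
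\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}(1),
\[
K_j(\eta)\le k_j-c\eta,\qquad K_j(-\eta)\ge k_j+c\eta.
\]
By Lemma~\ref{lem:K}(2), there is $M=M(\eta)\ge1$ such that $K_j^{-1}(-M)\ge2\eta^{-2}$ for all $j$ and all large $d$. Let $\lambda\in(0,1)$ be chosen below, and put
\[
\mathcal R=C_M\big(\lambda\eps+(\eps+a^2\lambda^{-2})^{1+\kappa}\big).
\]
The constant $C_M$ may increase from line to line.

We claim that if $i\ne j$, $U\subset\{s\ge-M\}$ and $\nu(U)\le\eps$, then
\begin{equation}\label{mixed}
\mu\big(x_i\in U,\ g_j(x_j)\ne0,\ x_l\in B_\eta\ \forall l\ne i,j\big)\le\mathcal R.
\end{equation}
The part of $\{g_j\ne0\}$ on rays where $G_j>\lambda$ has measure at most $Ca^2\lambda^{-2}$, so Proposition~\ref{prop:small} applies to it. Call the other part $W$. On each ray, $W$ has $dy$-measure at most $\lambda$, while the shell $\{|s|\le1\}$ has $dy$-measure at least $1$. Lemma~\ref{lem:K}(3) gives, for $x\in U$,
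\[
\int_W\Phi_{ij}^\eta(x,x')\,d\nu(x')\le\lambda\int_{|s(x')|\le1}\Phi_{ij}^{C_0}(x,x')\,d\nu(x')\le\lambda K_i^{C_0}(-M)\le C_M\lambda.
\]
This proves \eqref{mixed}.

Now split each $A_j$ into $A_j\cap B_\eta$ and $O_j$, and expand $\T(\bA)$. Terms containing two or more of the $O_j$ are bounded by Proposition~\ref{prop:small}. In a term containing only $O_i$, \eqref{mixed} allows us to replace the other sets by $B$. Thus
\begin{equation}\label{outer}
\T(\bA)\le\T\big((A_j\cap B_\eta)_j\big)+\sum_i(k_i-c\eta)\nu(O_i)+\mathcal R.
\end{equation}

Next let $h=\sum_j\nu(H_j)$, and consider the loss due to the holes,
\[
\mathcal L=\T(\bA')-\T\big((A_j\cap B_\eta)_j\big)
=\mu\big(x_j\in A_j'\ \forall j,\ x_i\in H_i\text{ for some }i\big).
\]
We claim that
\begin{equation}\label{holes}
\mathcal L\ge\sum_i(k_i+c\eta)\nu(H_i)-C\eta^2h-\mathcal R.
\end{equation}
Suppose first that $\nu(H_i\cap B_{-M})\ge\eta^2h$ for some $i$. Every $A_l'$ contains $B_{-1}$, so $\mathcal L\ge K_i^{-1}(-M)\eta^2h\ge2h$. This suffices, since $k_j\le1$.

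Otherwise, the sets $H_i'=H_i\setminus B_{-M}$ omit at most $N\eta^2h$ of the total measure of the holes. Apply Bonferroni's inequality to the events $x_i\in H_i'$. Their pairwise intersections are bounded by Proposition~\ref{prop:small}. By \eqref{mixed},
\[
\mu(x_i\in H_i',\ x_l\in A_l'\ \forall l\ne i)\ge\int_{H_i'}K_i\,d\nu-\mathcal R\ge(k_i+c\eta)\nu(H_i')-\mathcal R.
\]
This proves \eqref{holes}.

Choose $\lambda$ small in terms of $\eta$ and $M$, and then $\alpha_0$ small. By \eqref{adef}, we obtain $\mathcal R\le\eta^2(\eps+a^2)$. The lemma follows from \eqref{outer}, \eqref{holes} and \eqref{mean}.
\end{proof}

We apply $Q_n$ to tuples of functions by replacing products with inner products in $L^2(\sigma)$. Write $F=(F_1,\dots,F_N)$.

\begin{lemma}\label{lem:near}
\[
\T(\bA')\le1+\sum_jk_j\int F_j\,d\sigma-\frac12\sum_{n\ge0}Q_n(\Pi_nF)-\frac14\sum_j\gamma_j\|D_j\|_2^2+o(1)a^2.
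\]
\end{lemma}

\begin{proof}
Expand $\T(\bA')$ using $\one_{A_j'}=\one_B+g_j$.

\emph{Linear terms.} These are $\int K_jg_j\,d\nu$. For $|s|\le\eta$ we have $K_j-k_j=-(\gamma_j+o(1))y$, and $yg_j\ge0$. On each ray, $A_j'\setminus A_j^\sharp$ and $A_j^\sharp\setminus A_j'$ both have measure $D_j/2$. Therefore
\[
\int yg_j\,dy=\tfrac12F_j^2+\int_{A_j'\sd A_j^\sharp}|y-F_j|\,dy\ge\tfrac12F_j^2+\tfrac14D_j^2.
\]
Consequently
\[
\int K_jg_j\,d\nu\le k_j\int F_j\,d\sigma-\tfrac12\gamma_j\|F_j\|_2^2-\tfrac14\gamma_j\|D_j\|_2^2+o(1)a^2.
\]

\emph{Bilinear terms.} These are $\iint\Phi_{ij}^0\,g_i\otimes g_j\,d\nu\,d\nu$, for $i<j$. Let $\bar\Phi^t(u,u')$ be the average of $\Phi_{ij}^t$, with respect to $dy\,dy'$, over the points of the rays $u,u'$ in the shell $\{|s|\le\eta\}$. By Lemma~\ref{lem:K}(3), if $|t|\le\eta$ then
\[
\bar\Phi^{-C_0\eta}\le\Phi_{ij}^t\le\bar\Phi^{C_0\eta}
\]
at all such points. The same bounds hold for $\bar\Phi^0$.

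The kernel $\Xi=\bar\Phi^{C_0\eta}-\bar\Phi^{-C_0\eta}$ is nonnegative and rotation invariant. Its integral is $o(1)$, since by Lemma~\ref{lem:psi} both kernels have integral $h_{ij}+o(1)$. So Schur's test gives
\begin{equation}\label{schur}
\iint\Xi(u,u')G_i(u)G_j(u')\,d\sigma\,d\sigma=o(1)a^2.
\end{equation}
Up to this error, the bilinear term equals $\iint\bar\Phi^0\,F_i\otimes F_j\,d\sigma\,d\sigma$.

The eigenvalue of $\bar\Phi^0$ on harmonics of degree $n$ is $\int\lambda_n(u_i\cdot u_j)\,d\mu'$. Here $\mu'$ is the restriction of $(v(\eta)-v(-\eta))^{-2}\mu$ to
\[
\{|s_i|\le\eta,\ |s_j|\le\eta,\ s_l\le0\ \forall l\ne i,j\}.
\]
This measure has mass $h_{ij}+o(1)$. By \eqref{trace} and \eqref{dom}, its mass outside a large ball in the variables $(S,Y)$ is small, uniformly in $\eta$ and $d$. On any such ball, $u_i\cdot u_j\to\rho_{ij}$ uniformly. By \eqref{gegen}, the eigenvalue is $h_{ij}\rho_{ij}^n+o(1)$, uniformly in $n$. So the bilinear term equals
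\[
\sum_nh_{ij}\rho_{ij}^n\langle\Pi_nF_i,\Pi_nF_j\rangle+o(1)a^2.
\]

\emph{Higher terms.} Consider a term containing $g_i$, $g_j$ and a third factor $g_l$. In it, all points lie in $B_\eta$, while $x_l\notin B_{-\eta}$. Its modulus is thus at most
\[
\iint(\Phi_{ij}^\eta-\Phi_{ij}^{-\eta})\,|g_i|\otimes|g_j|\,d\nu\,d\nu,
\]
which is $o(1)a^2$ by \eqref{schur}.

Adding all terms, and recalling that $\gamma_j=c_j-h_{jj}$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $V$ be the orthogonal projection of $F$, in $L^2(\sigma)^N$, onto the space of tuples
\[
V_j(u)=Ze_j\cdot u+\langle Pu,u\rangle,\qquad Z\in\R^{d\times m},\quad P=P^T,\quad\tr P=0.
\]
Put
\[
z=\|V\|_2,\qquad b^2=\|F-V\|_2^2+\sum_j\|D_j\|_2^2,
\]
so that $a^2=b^2+z^2$. By \eqref{mean}, $\|\Pi_0F\|_2\le\eps$. Lemma~\ref{lem:Q} then gives
\[
\sum_nQ_n(\Pi_nF)\ge c\|F-V\|_2^2-C\eps^2.
\]
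When Lemmas~\ref{lem:far} and~\ref{lem:near} are combined, the terms containing $k_j$ cancel exactly. Hence
\begin{equation}\label{almost}
\delta(\bA)\ge c\eta\eps+cb^2-C\eps^2-o(1)a^2.
\end{equation}

The ellipsoids $\mathcal E_j=e^{P/d}B+Ze_j/d$ are competitors in the definition of $\Dist(\bA)$. By \eqref{adef}, $z^2\le C\eta\alpha$. By Lemma~\ref{lem:ell},
\[
\nu(A_j\sd\mathcal E_j)\le\eps+\|D_j\|_1+\|F_j-V_j\|_1+Cz^2\le\eps+2b+C\eta\alpha.
\]
For small $\eta$, \eqref{best} now gives $\alpha\le C(\eps+b)$. Since $\|F_j\|_1\le\alpha$, \eqref{poly} gives
\[
z\le C\sum_j\|V_j\|_1\le C(\alpha+b)\le C(\eps+b).
\]
Thus $a^2\le C(\eps^2+b^2)$.

Fix $\eta$ small and $d_0$ large, so that the last term of \eqref{almost} is absorbed by $cb^2$ and $C\eps^2$. Then take $\alpha_0$ so small that Lemma~\ref{lem:far} applies and $c\eta\eps$ dominates the terms of order $\eps^2$, increasing $d_0$ if necessary. We obtain
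\[
\delta(\bA)\ge c(\eps^2+b^2)\ge c\alpha^2\ge c\Dist(\bA)^2.\qedhere
\]
\end{proof}

\section{Structure of near-extremizers}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $\Dist(\bA)\le\alpha_0$, apply Proposition~\ref{prop:local}. Otherwise, apply that proposition to the tuple furnished by Lemma~\ref{lem:flow} with $\alpha=\alpha_0/2$, and let $\theta\to0$. This gives $\delta(\bA)\ge c\alpha_0^2/4$, which suffices because $\Dist(\bA)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By John's theorem \cite{J}, we can choose $R$ so that the vectors $e_j=R\ell_j/r_j$ satisfy $|e_j|\le1$ and $I=\sum_jc_je_j\otimes e_j$. Here $c_j\ge0$, and $c_j=0$ unless $|e_j|=1$. Normalize the sets and the measure $\mu$ as before.

The compact convex set $\mathcal C=\{\Gamma\ge0:q_j(\Gamma)\le1\ \forall j\}$ has nonempty interior, and $\tr\Gamma\le m$ on it. So $\det\Gamma$ attains its maximum over $\mathcal C$ only at $I$. Hence $\Gamma\to I$ in probability under the restriction of $\mu$ to $\{x_j\in B\ \forall j\}$.

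If $|e_i|<1$ for some $i$, take such an $i$ and put $S_0=0$. Otherwise, since $\br$ is not tight, $I$ lies on the relative boundary of the cone generated by the $e_j\otimes e_j$. A supporting hyperplane then provides a symmetric $S_0$ with $\tr S_0=0$, with $q_j(S_0)\le0$ for all $j$, and with $q_i(S_0)=-1$ for some $i$.

In either case, for small $\theta$ and large $d$, translation by $2S_0/d$ maps $\mathcal C\cap\{|\Gamma-I|<\theta\}$ into $\mathcal C\cap\{q_i\le1-2/d\}$. Because $\tr S_0=0$, it multiplies the density $(\det\Gamma)^{(d-m-1)/2}$ by $\exp(O(\theta)+O(1/d))$. Therefore
\[
\mu(x_i\in B_{-1},\ x_j\in B\ \forall j\ne i)\to1.
\]
Let $A_j=B$ for $j\ne i$. Let $A_i$ be the union of $B_{-1}$ and a set at distance greater than $2$ from $B$, with $\nu(A_i)=1$. Then $\delta(\bA)\to0$.

For large $d$ both parts of $A_i$ have measure at least $\frac14$, and no unit ball meets both. But $\Dist(\bA)<\frac1{10}$ would place $A_i$ within $\frac15$ of a translate of $B$. So $\Dist(\bA)\ge\frac1{10}$.
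\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
Here $m=2$ and $N=3$, and the only linear relation among the $\ell_j$ is $\ell_1+\ell_2+\ell_3=0$. We show that tight means acute.

If $\br$ is tight, the Gram matrix of the vectors $\sqrt{c_j}\,e_j$ is the orthogonal projection of $\R^3$ onto the complement of a unit vector $(n_j)$. Its diagonal gives $n_j^2=1-c_j=:p_j$. The relation $\sum_jr_je_j=0$ shows that $n_j$ is proportional to $r_j/\sqrt{c_j}$. Thus
\begin{equation}\label{acute}
r_j^2\text{ is proportional to }p_j(1-p_j),\qquad p_j>0,\qquad\textstyle\sum_jp_j=1.
\end{equation}
Conversely, given \eqref{acute}, the projection with $n_j=\sqrt{p_j}$ produces vectors $e_j$ and weights $c_j=1-p_j$ as in \eqref{john}, with $\sum_jr_je_j=0$.

Under \eqref{acute}, $r_i^2+r_j^2-r_k^2$ is proportional to $p_ip_j>0$, so $\br$ is acute. For acute $\br$, \eqref{acute} holds with $p_k$ proportional to $(r_i^2+r_j^2-r_k^2)^{-1}$. The second assertion of the theorem now follows from Theorem~\ref{thm:main}(2).

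For the first, normalize $\max_jr_j=1$. The $\tau$--acute triples then form a compact set of nondegenerate triangles. On this set the $e_j$ and $c_j$ may be chosen to vary continuously, with $c_j$ and $|\rho_{ij}|$ ($i\ne j$) bounded away from $0$ and $1$.

The $q_j$ are now coordinates on the space of all symmetric $2\times2$ matrices. So $Y$ is absent, and $\Psi(t)=\exp(\sum_jc_jt_j)$. Also $c_i+c_j=1+p_k$, so only Case~1 of Proposition~\ref{prop:small} occurs. All constants and all convergences in the proof of Proposition~\ref{prop:local} are therefore uniform on this compact set. This gives the conclusion for $d\ge d_0(\tau)$. For $d<d_0(\tau)$ it is \eqref{christ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $U^k$, the vectors $(1,\omega)$ are linearly equivalent to the $2^k$ unit vectors $(1,\pm1,\dots,\pm1)/\sqrt{k+1}$. These satisfy \eqref{john} with equal weights. The four vectors belonging to a two-dimensional face of the cube form a minimal dependent set. Such a set cannot be separated by a splitting into independent spans, so the family is irreducible.

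The quantity $\|\widehat{\one_E}\|_{2k}^{2k}$ is a constant multiple of $\T(E,\dots,E,-E,\dots,-E)$, where the $\ell_j$ are the $2k$ vertices of a regular simplex centered at $0$ in $\R^{2k-1}$. This family is also irreducible, and satisfies \eqref{john} with equal weights.

In both cases equal radii are tight, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B.~Ammari, \emph{Sharp quantitative stability of extremizable Brascamp-Lieb inequalities}, arXiv:2611.39551.

\bibitem{AF} B.~Ammari and A.~Figalli, \emph{Quantitative stability without optimizers: sharp Gaussian approximation for Brascamp-Lieb inequalities}, arXiv:2612.02326.

\bibitem{Ba} K.~Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. 44 (1991), 351--359.

\bibitem{Bar} F.~Barthe, \emph{On a reverse form of the Brascamp-Lieb inequality}, Invent. Math. 134 (1998), 335--361.

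\bibitem{Be} W.~Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Natl. Acad. Sci. USA 89 (1992), 4816--4819.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. 20 (1976), 151--173.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb and J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{Bu} A.~Burchard, \emph{Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. 143 (1996), 499--527.

\bibitem{C1} M.~Christ, \emph{Near equality in the Riesz-Sobolev inequality in higher dimensions}, preprint, 2015.

\bibitem{C2} M.~Christ, \emph{A sharpened Riesz-Sobolev inequality}, arXiv:1706.02007.

\bibitem{C3} M.~Christ, \emph{Subsets of Euclidean space with nearly maximal Gowers norms}, preprint, 2015.

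\bibitem{CO} M.~Christ and K.~O'Neill, \emph{Maximizers of Rogers-Brascamp-Lieb-Luttinger functionals in higher dimensions}, arXiv:1712.00109.

\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025).

\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, \emph{A note on a theorem of M.~Christ}, preprint, 2019.

\bibitem{J} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant, Interscience, 1948, 187--204.

\bibitem{Ro} C.~A.~Rogers, \emph{A single integral inequality}, J. London Math. Soc. 32 (1957), 102--108.

\end{thebibliography}

\end{document}
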